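\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Ac{\mathcal{A}}
\def\eps{\varepsilon}
\def\rc{\mathrm{rc}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A Branching Target Problem for Laminates:\\ Non-Tame Rank-One Convex Hulls of $2\times2$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rank-one convex hull of a finite set of $2\times2$ matrices, viewed as the reachability set of a target problem for branching particles. A conjecture of Sturmfels asserts that this hull is semialgebraic. We first give a dynamic programming principle and a comparison principle for families of labelled barriers. We then use them to describe the hull near a hexagon of rank-one segments. This yields an open set of six-point configurations, almost all of which have a non-semialgebraic hull. It also yields an open set of seven-point configurations whose hulls are not definable in any o-minimal structure. The conjecture therefore fails in the smallest nontrivial size, and neither general position nor a larger class of tame sets restores it.
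\end{abstract}

\noindent\textbf{MSC Classification:} 49J45, 52A30, 49L20, 14P10, 03C64

\noindent\textbf{Keywords:} Rank-one convex hull, laminate, branching target problem, dynamic programming principle, comparison principle, semialgebraic set, o-minimality.

\section{Introduction}

Rank-one convexity is a basic notion of the vectorial calculus of variations. The rank-one convex hull $K^\rc$ of a set $K$ of matrices collects the average gradients obtained by laminating the elements of $K$. It is used to model microstructures and to build irregular solutions of elliptic systems (see e.g.\ \cite{Kir,KMS,MS}). It is hard to compute even for finite $K$: four matrices without rank-one connections may already have a nontrivial hull \cite{AH,Tar}.

Exact descriptions are known in several cases. Matou\v{s}ek and Plech\'a\v{c} \cite{MP} treat diagonal matrices, for which the hull is a finite union of boxes. Sz\'ekelyhidi \cite{Sz} shows that, for $2\times2$ matrices, four-point configurations decide whether the hull is trivial. Pompe \cite{Po} computes the hull of a particular five-point set. Angulo and Garc\'ia-Guti\'errez \cite{AG} obtain finite complexes for separate convexity in $\R^2\oplus\R$. Meroni and Rai\c{t}\u{a} \cite{MR} prove that finitely many triangular $2\times2$ matrices have a semialgebraic hull, and Basu et al.\ \cite{BKMN} prove semialgebraicity of lamination hulls for a family of cones containing the triangular one. Conjecture~1.3 of \cite{MR}, due to Sturmfels, states that the rank-one convex hull of every finite set of matrices is semialgebraic. The same paper gives evidence against the analogous statement for general cones of directions.

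Reachability sets are also the subject of stochastic target theory, where Soner and Touzi \cite{ST} characterise them by a geometric dynamic programming principle (DPP for short). Kharroubi and Ocello \cite{KO} require the target to be reached on every branch of a branching diffusion. They observe that the value of a population is then the maximum of the values of its members. The problem reduces to finite dimensional inequalities indexed by labels, which are compared after a label-dependent perturbation.

In this paper, we take the branching target viewpoint on laminates and settle the conjecture for $2\times2$ matrices. This is the strongest case in which it could fail, since a $2\times2$ counterexample passes to all larger sizes. We show that the hull is not semialgebraic for almost every configuration in an open set of six-point configurations. We also show that, on an open set of seven-point configurations, the hull is not definable in any o-minimal structure. In particular it is not subanalytic, and it has no finite description by polynomials, exponentials and logarithms.

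Our examples are built on a closed hexagon of rank-one segments. A particle moving around it sheds mass to the target at each side. After one turn, its two transversal coordinates are multiplied by $\Theta\lambda$ and $\Theta/\lambda$, where $\Theta$ is the surviving mass and $\lambda$ is a holonomy of the hexagon. When $\lambda\neq1$, the orbits accumulate along a power curve, in the manner of the staircase laminates of Faraco \cite{Fa}. The main difficulty is to prove that no other laminate does better. For that we attach a barrier to each of the six corners and compare the barriers across labels. An induction over generations then gives the exact order of contact.

No theorem of \cite{KO} is needed, as our particles are not diffusions. The DPP that we use is a form of the locality theorem of Kirchheim \cite[Theorem 4.7]{Kir} (see also \cite{Mat}), and we recall its short proof.

The rest of the paper goes as follows. Section~\ref{sec2} introduces the target problem and the hexagonal configurations. Section~\ref{sec3} contains the DPP and the comparison principle. The main results are stated and proved in Section~\ref{sec4}. Two technical estimates are deferred to the appendix.

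\section{The problem}\label{sec2}

\subsection{Branching laminates}

\paragraph{Notations} We write $X=\mat{x}{z}{w}{y}$ for a generic matrix. A real function on an open convex set of matrices is \emph{rank-one convex} if it is convex on every segment whose endpoints differ by a rank-one matrix. This property is local and implies continuity. A \emph{null Lagrangian} is the sum of an affine function and a multiple of $\det$. It is affine on rank-one segments. The hull of a compact set $K$ is
\[
K^\rc=\big\{X: f(X)\le \max\nolimits_K f\ \text{ for all rank-one convex } f:\R^{2\times2}\to\R\big\}.
\]
It is compact, it lies in the convex hull of $K$, and it contains every rank-one segment whose endpoints belong to it. It is also upper semicontinuous: if $K_n\to K$ in the Hausdorff distance and $K_n^\rc\ni X_n\to X$, then $X\in K^\rc$. These facts follow from the definition.

\paragraph{Target problem} A particle with label $i$ and position $X^i$ may be split into two offspring $i0$ and $i1$. Their positions must differ by a rank-one matrix, and the mass is shared so as to preserve the barycentre. Then $K^\rc$ is the set of starting points from which the mean distance of the population to $K$ can be made arbitrarily small (see \cite[Section 2]{MR}). Rank-one convex functions play the role of barriers, since they satisfy the branching inequality $f(X^i)\le\max\{f(X^{i0}),f(X^{i1})\}$. The proofs below only use the definition of $K^\rc$.

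\subsection{Hexagonal configurations}

Indices $j$ are taken modulo $6$. A \emph{hexagon} is a family $P=(P_j)$ such that each $C_j=P_j-P_{j-1}$ has rank one. We call $[P_{j-1},P_j]$ the \emph{edge} $j$. Given $\theta_j\in(0,1)$, we define the \emph{anchors} $A_j$ by
\[
P_j=\theta_jP_{j-1}+(1-\theta_j)A_j ,
\]
and we set $\Theta=\prod_j\theta_j$. The anchors form a $T_6$ configuration. If $f$ is rank-one convex and $f(A_j)\le0$ for all $j$, then $f(P_j)_+\le\theta_jf(P_{j-1})_+$, so that $f(P_j)\le0$. Hence the segments $[P_{j-1},A_j]$ lie in the hull of the anchors.

For $\eps\ge0$, let $P^\eps$ be the hexagon
\[
P_0=\mat{1}{0}{0}{0},\ P_1=\mat{0}{0}{2}{0},\ P_2=\mat{0}{0}{0}{1},\ P_3=\mat{-1}{-\eps}{0}{1},\ P_4=\mat{-1}{0}{0}{-1},\ P_5=\mat{1}{0}{4}{-1}.
\]
Its projection on the $(x,y)$ plane is L-shaped. We call $P^0$ the \emph{flat hexagon}. From now on, $P$ is close to $P^0$ and the $\theta_j$ are small.

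\paragraph{Adapted coordinates} Let $u_j$ and $v_j$ be the row and column vectors such that $u_jC_j=0$ and $C_jv_j=0$, with first entry $1$ for even $j$ and second entry $1$ for odd $j$. Let $e$ and $o$ be the even and odd elements of $\{j,j+1\}$. We set $U_j=\det(u_e,u_o)$, $V_j=\det(v_e,v_o)$ and
\[
\nu_j=u_j(X-P_j)v_j,\quad z_j=u_e(X-P_j)v_o,\quad w_j=u_o(X-P_j)v_e,\quad D_j=\det(X-P_j).
\]
The functions $z_j,w_j,D_j$ vanish on the lines of the edges $j$ and $j+1$. The four functions $\nu_j,\nu_{j+1},z_j,w_j$ are affine coordinates centred at $P_j$. For some constants $c_j\neq0$, we have
\begin{align}
U_jV_j\,D_j&=\nu_j\nu_{j+1}-z_jw_j,\label{det1}\\
\det(X-P_j-tC_j)&=D_j-tc_j\nu_j,\qquad t\in\R.\label{det2}
\end{align}
Expanding $u_{j+1}$ in the basis $(u_{j-1},u_j)$ and $v_{j+1}$ in the basis $(v_{j-1},v_j)$ gives constants $e_j,e_j'$ such that
\begin{equation}\label{transport}
z_j=\alpha_jz_{j-1}+e_j\nu_j,\qquad w_j=\alpha_j'w_{j-1}+e_j'\nu_j .
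\end{equation}
Here $(\alpha_j,\alpha_j')=(U_j/U_{j-1},V_j/V_{j-1})$ for odd $j$, and the two ratios are exchanged for even $j$. For the flat hexagon, $\alpha_j=\alpha_j'=1$ and $z_j=z$. We define the \emph{holonomy} $\lambda=\prod_j\alpha_j$. The product of all the $\alpha_j\alpha_j'$ telescopes, so $\prod_j\alpha_j'=1/\lambda$. We set
\[
\Lambda=\Theta\lambda,\qquad \Lambda'=\Theta/\lambda .
\]

\paragraph{Return map} Let $L_j=\{X:\det(X-A_j)=0\}$ and $\Sigma=L_0\cap L_1$. By \eqref{det2}, $\Sigma$ is an analytic surface near $P_0$, with coordinates $(z_0,w_0)$.

\begin{Proposition}\label{return}
There is $r>0$ such that the following holds, with uniform constants, when $P$ is close to $P^0$ and the $\theta_j$ are small.

\noindent(i) Let $X\in L_j$ and $d=|X-P_{j-1}|\le r$. Then $D_{j-1}(X)=O(z_{j-1}(X)w_{j-1}(X))$. The segment $[X,A_j]$ meets $L_{j+1}$ at a unique point $\Psi_j(X)$. We have $|\Psi_j(X)-P_j|\le d/2$ and
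\[
z_j(\Psi_j X)=\theta_j\alpha_jz_{j-1}(X)e^{O(d)},\qquad w_j(\Psi_j X)=\theta_j\alpha_j'w_{j-1}(X)e^{O(d)}.
\]
(ii) Let $\Psi=\Psi_0\circ\Psi_5\circ\dots\circ\Psi_1$. For $X\in\Sigma$ with $d=|X-P_0|\le r$, and uniformly in $l\ge0$,
\begin{equation}\label{orbit}
z_0(\Psi^lX)=\Lambda^lz_0(X)e^{O(d)},\qquad w_0(\Psi^lX)=\Lambda'^{\,l}w_0(X)e^{O(d)}.
\end{equation}
(iii) Every $6$-tuple close enough to $A=(A_j)$ is the family of anchors of a unique hexagon close to $P$. This hexagon and its ratios $\theta_j$ depend analytically on the $6$-tuple.
\end{Proposition}

\begin{proof}
(i) By \eqref{det2}, the equation of $L_j$ is $D_{j-1}=c_j\nu_j/(1-\theta_j)$. With \eqref{det1}, this shows that $\nu_j$ and $D_{j-1}$ are $O(z_{j-1}w_{j-1})$ on $L_j$ near $P_{j-1}$.

Set $B_j=\mathrm{cof}(A_j-A_{j+1})$. The point $A_j+\vartheta(X-A_j)$ lies in $L_{j+1}$ if and only if
\[
\det(A_j-A_{j+1})+\vartheta\,B_j:(X-A_j)=0 .
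\]
For $X=P_{j-1}$ the solution is $\vartheta=\theta_j$. The coefficient $B_j:(P_{j-1}-A_j)$ is close to $\mathrm{cof}\,C_{j+1}:C_j$, which is not zero. Hence $\vartheta=\theta_j(1+O(d))$ and $\Psi_j(X)-P_j=O(\theta_jd)$. Since $z_j$ and $w_j$ are affine and vanish at $A_j$, the two formulas follow from \eqref{transport}.

(ii) We iterate (i). The successive distances $d$ are summable.

(iii) The maps $\Psi_j$ depend only on the anchors, and do so analytically. The differential of $\Psi$ at its fixed point $P_0$ has eigenvalues $\Lambda,\Lambda'\neq1$. The implicit function theorem gives the result.
\end{proof}

The maps $\Psi_j$ move points along rank-one segments towards the anchors. They therefore preserve the hull of any set containing the anchors.

\subsection{An example with nontrivial holonomy}\label{example}

For the hexagon $P^\eps$, we find
\[
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\\hline
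u_j&(1,0)&(2,1)&(1,0)&(0,1)&(1,\eps/2)&(-2,1)\\
v_j^\top&(1,4)&(0,1)&(1,2)&(-\eps,1)&(1,0)&(0,1)
\end{array}
\]
Thus $U_4=1+\eps$, $V_2=1+2\eps$, and all other $U_j,V_j$ equal $1$. It follows that
\[
\lambda=\frac{1+2\eps}{1+\eps}.
\]
We first fix a small rational $\eps>0$. We then take $\theta_j=2^{-N}$ for all $j$, with $N$ a large integer such that
\begin{equation}\label{short}
1<\lambda<2,\qquad 8\,(\Theta\lambda^3)^{1/2}<\lambda^{2/3}-\lambda^{1/3}.
\end{equation}
In particular $\Theta\lambda^3<1$. Let $A^*$ be the corresponding anchors, which have rational entries. Let $\Ac\subset(\R^{2\times2})^6$ be a small closed ball centred at $A^*$, on which Proposition~\ref{return}(iii) applies and \eqref{short} remains true. The proofs below impose finitely many smallness conditions on $\eps$, on $2^{-N}$ and on the radius of $\Ac$, to be met in this order.

\section{Dynamic programming}\label{sec3}

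In this section $K$ is compact, $Z=K^\rc$, and $\Omega$ is an open convex set containing $K$.

\subsection{Dynamic programming principle}

A population started in an open set either reaches the target inside this set or crosses its boundary at reachable points. In terms of barriers, this reads as follows.

\begin{Theorem}\label{DPP}
Let $O$ be open and let $f$ be rank-one convex on $\Omega$. If $f\le0$ on $K\cap O$ and on $Z\cap\partial O$, then $f\le0$ on $Z\cap\overline O$.
\end{Theorem}

\begin{proof}
We may intersect $O$ with a small neighbourhood of the convex hull of $K$, so we assume that $\overline O$ is a compact subset of $\Omega$. Fix $\eta>0$. The compact set $\partial O\cap\{f\ge\eta\}$ does not meet $Z$. By a finite covering, there is a rank-one convex $g\ge0$ which vanishes on $K$ and is positive on this set. After multiplying $g$ by a constant, we have $f-\eta<g$ on $\partial O$.

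Let $F=\max(f-\eta,g)$ on $O$ and $F=g$ elsewhere. Then $F=g$ near $\partial O$, so $F$ is rank-one convex. It vanishes on $K$, hence $F\le0$ on $Z$. This gives $f\le\eta$ on $Z\cap O$, and we let $\eta\to0$.
\end{proof}

\subsection{Comparison across labels}

The boundary values in Theorem~\ref{DPP} involve the unknown set $Z$. We close the argument by maximising over the label together with the position, after a perturbation that makes every change of label strict. This resembles the comparison argument of \cite{KO}.

\begin{Theorem}\label{comparison}
For $j$ in a finite set, let $O_j$ be open, $f_j$ rank-one convex on $\Omega$, and $\varpi_j$ affine and positive on $\Omega$. Suppose that

\noindent(i) $f_j\le0$ on $K\cap O_j$;

\noindent(ii) for each $X\in Z\cap\partial O_j$ with $f_j(X)>0$, there is a label $i$ such that $X\in O_i$ and $(f_i/\varpi_i)(X)>(f_j/\varpi_j)(X)$.

\noindent Then $f_j\le0$ on $Z\cap\overline O_j$ for all $j$.
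\end{Theorem}

\begin{proof}
Let $m$ be the maximum of $f_j/\varpi_j$ over all $j$ and all points of $Z\cap\overline O_j$. Suppose that $m>0$, and fix a label $j$ attaining it. By (ii) and compactness, there is $m'\in(0,m)$ such that $f_j\le m'\varpi_j$ on $Z\cap\partial O_j$. By (i) and Theorem~\ref{DPP}, the same inequality holds on $Z\cap\overline O_j$. This contradicts the definition of $m$.
\end{proof}

\section{Characterisation of the hull near the hexagon}\label{sec4}

\subsection{Main results}

We keep the notations of Section~\ref{example}. For $A\in\Ac$, we set
\[
p(A)=\frac{\log(\lambda/\Theta)}{2\log\lambda}.
\]

\begin{Theorem}\label{six}
If $A\in\Ac$ and $p(A)$ is irrational, then $\{A_0,\dots,A_5\}^\rc$ is not semialgebraic. This is the case for the rational configuration $A^*$ and for Lebesgue almost every $A\in\Ac$.
\end{Theorem}

\begin{Theorem}\label{seven}
For every $q\ge7$, there is a nonempty open set of $q$-tuples of $2\times2$ matrices whose rank-one convex hulls are not definable in any o-minimal expansion of the real field.
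\end{Theorem}

\begin{Corollary}
Every finite subset of $\R^{m\times m'}$ has a semialgebraic rank-one convex hull if and only if $\min(m,m')=1$.
\end{Corollary}

\begin{proof}
If $\min(m,m')=1$, the hull is a polytope. Otherwise, we pad the matrices of Theorem~\ref{six} with zeros. Both the padding and the projection on the upper left block preserve matrices of rank at most one, so padding commutes with taking the hull.
\end{proof}

We use two standard facts. A positive semialgebraic function on $(0,1)$ is equivalent at $0$ to $ct^a$, with $c>0$ and $a$ rational \cite{BCR}. A function on $(0,1)$ that is definable in an o-minimal structure has a limit at $0$ in $[-\infty,+\infty]$ \cite[Chapter 3]{vdD}.

\subsection{Outer bounds}

\subsubsection{The barriers}

We attach to the label $j$ the half-space $O_j=\{\ell_j>0\}$ and the rank-one convex function
\[
G_j=w_j-\kappa_jD_j+\eta_j|D_j| ,
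\]
with $\ell_j$ and $\kappa_j$ given by
\[
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\\hline
\ell_j&y+\frac12&\frac14-x&y-\frac23&-\frac14-x&-y&x+\frac17\\[2pt]
\kappa_j&-3&1&4&-4&2&-5\\[2pt]
\sigma_j^0&\frac12&\frac34&\frac23&\frac14&\frac12&\frac37
\end{array}
\]
The edge $j$ crosses $\partial O_j$ at a point $R_j=P_{j-1}+\sigma_jC_j$, and $\sigma_j=\sigma_j^0$ for the flat hexagon. In that case we also have $\ell_{j-1}(R_j)\ge\frac14$. Since $\prod_j\sigma^0_j/(1-\sigma^0_j)=\frac32>1$, we can choose $\eta_j>0$ such that
\begin{equation}\label{eta}
\eta_j(1-\sigma_j^0)<\eta_{j-1}\sigma_j^0\quad\text{for all } j.
\end{equation}
We multiply the $\eta_j$ by a common small constant, fixed in Appendix~\ref{app1}. Note that $G_j$ and $z_j$ vanish at $A_j$ and at $A_{j+1}$.

We consider targets $K=\{A_0,\dots,A_5\}\cup E$, where $E$ is a finite set, possibly empty, of points close to the midpoint $R^*$ of the edge $1$ of $P^0$. We write $Z=K^\rc$ and $\Omega=\{|x|,|y|<3/2\}$. The next two lemmas are proved in the appendix.

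\begin{Lemma}\label{local}
For each $\rho>0$ there is $g>0$ with the following property. If $P$, $(\theta_j)$ and the points of $E$ are close enough to $P^0$, $0$ and $R^*$, then $G_j+z_j^2\le-g$

\noindent(i) at every $X\in Z\cap\partial O_j$ with $|X-R_j|\ge\rho$;

\noindent(ii) at every point of $K\cap\overline O_j$ other than $A_j$, $A_{j+1}$ and, if $j=0$, the points of $E$.
\end{Lemma}

\begin{Lemma}\label{transition}
There are $\rho_0,s,C_0>0$ such that, for $P$ close to $P^0$ and for $X\in\partial O_j$ with $d=|X-R_j|\le\rho_0$,
\begin{align}
G_j&\le\alpha_j'G_{j-1}+C_0d\,|G_{j-1}|-s|\nu_j|,\label{key}\\
d&\le C_0\big(|z_{j-1}|+|G_{j-1}|+|\nu_j|\big).\label{key2}
\end{align}
\end{Lemma}

\subsubsection{A quadratic bound}

Let $\varpi_j=3-\ell_j$, so that $\varpi_j\ge1$ on $\Omega$. For the flat hexagon, $\varpi_j(R_j)\ge\frac{12}{11}\varpi_{j-1}(R_j)$. We can therefore fix $\rho\le\rho_0$ such that, for $P$ close to $P^0$ and $d=|X-R_j|\le\rho$, we have $X\in O_{j-1}$ and
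\begin{equation}\label{rho}
\varpi_j\ge1.05\,\varpi_{j-1},\qquad |\alpha_j-1|\le0.01,\qquad |\alpha_j'-1|+C_0\rho\le0.01,\qquad z_j^2\le\alpha_j^2z_{j-1}^2+s|\nu_j| .
\end{equation}
The last inequality follows from \eqref{transport}, since $z_{j-1}$ and $\nu_j$ are $O(d)$. We take $\eps$, $2^{-N}$ and $\Ac$ so small that all of this, as well as Lemma~\ref{local} for this $\rho$, applies to $A\in\Ac$ and to $E$ contained in a fixed neighbourhood $\mathcal N$ of $R^*$. We may also require that $(P_0+A_1)/2$ be an interior point of $\mathcal N$.

\begin{Assumption}\label{H}
We have $A\in\Ac$, $E\subset\mathcal N$, and $G_0+z_0^2\le0$ on $E$.
\end{Assumption}

\begin{Proposition}\label{quad}
Under Assumption~\ref{H}, $G_j\le-z_j^2/3$ on $Z\cap\overline O_j$ for all $j$.
\end{Proposition}

\begin{proof}
We apply Theorem~\ref{comparison} to $f_j=G_j+z_j^2/\varpi_j$, whose last term is convex on $\Omega$. Condition (i) follows from Lemma~\ref{local}(ii) and Assumption~\ref{H}.

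Let $X\in Z\cap\partial O_j$ with $f_j(X)>0$. By Lemma~\ref{local}(i), $d=|X-R_j|<\rho$. Set $a=\alpha_j'+C_0d\,\mathrm{sgn}\,G_{j-1}(X)$, so that $a\in[0.99,1.01]$. From \eqref{key} and \eqref{rho}, we get at $X$
\[
f_j\le aG_{j-1}+\frac{1.01^2}{1.05}\,\frac{z_{j-1}^2}{\varpi_{j-1}}\le af_{j-1}.
\]
Hence $f_{j-1}(X)>0$ and $f_j/\varpi_j\le\frac{1.01}{1.05}f_{j-1}/\varpi_{j-1}$ at $X$. This is condition (ii) with $i=j-1$. We conclude by noting that $\varpi_j\le3$ on $\overline O_j$.
\end{proof}

\subsubsection{The exact order of contact}

Let $\omega_j$ be the affine function of $(x,y)$ equal to $1$ at $P_j$ and to $0$ at $A_j$ and $A_{j+1}$. On the edge $j$, we have $\omega_{j-1}=\theta_j\omega_j>0$. Fix a closed ball $B\subset O_0\cap\{\omega_0>0\}$ centred at $P_0$, and define the value function
\[
M(t)=\max_{X\in Z\cap B}\frac{G_0(X)+t|z_0(X)|}{\omega_0(X)},\qquad t>0 .
\]
It is nondecreasing. It is semialgebraic if $Z$ is, and it is definable in any o-minimal expansion of the real field in which $Z$ is. From now on, constants may depend on $\Ac$, but not on $A\in\Ac$ or on $E$.

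\begin{Proposition}\label{outer}
There is $\tau>0$ with the following property. Suppose that Assumption~\ref{H} holds and that, on $E$,
\begin{equation}\label{condE}
\omega_0\ge0\quad\text{and}\quad G_0+\tau\lambda^{-2k}|z_0|\le\tau\Lambda'^{\,k}\omega_0\quad\text{for all }k\ge0 .
\end{equation}
Then $M(t_k)\le2\tau\Lambda'^{\,k}$ for all $k\ge0$, where $t_k=\tau\lambda^{-2k-1/3}$.
\end{Proposition}

\begin{proof}
We proceed in three steps. The generation $n\ge0$ carries the label $j=n\bmod6$.

\paragraph{Step 1.} Let $C_1$ be a large constant and $\tau$ a small one, chosen in this order. We set $\tau_0=b_0=\tau$ and
\[
\tau_n=\frac{\alpha_j'}{\alpha_j}\big(1-C_1\sqrt{\tau_{n-1}}\big)\tau_{n-1},\qquad b_n=\theta_j\alpha_j'\big(1+C_1\sqrt{\tau_{n-1}}\big)b_{n-1}.
\]
Over six generations, the factors $\alpha_j'/\alpha_j$ multiply to $\lambda^{-2}<1$ and the factors $\theta_j\alpha_j'$ multiply to $\Lambda'$. Hence $\sum_n\sqrt{\tau_n}=O(\sqrt\tau)$. For small $\tau$, we get $0<b_n\le\tau_n\le2\tau$ and
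\begin{equation}\label{seq}
t_k\le\tau_{6k}\le\tau\lambda^{-2k},\qquad\tau\Lambda'^{\,k}\le b_{6k}\le2\tau\Lambda'^{\,k}.
\end{equation}
It is therefore enough to prove, by induction on $n$, that
\begin{equation}\label{ind}
G_j+\tau_n|z_j|\le b_n\omega_j\quad\text{on }Z\cap\overline O_j .
\end{equation}
This inequality is an equality at $A_j$ and $A_{j+1}$. For $j=0$, it holds on $E$ by \eqref{condE} and \eqref{seq}. It holds at the other points of $K\cap O_j$ by Lemma~\ref{local}(ii), since $\tau$ is small. By Theorem~\ref{DPP}, we only have to check it on $Z\cap\partial O_j$.

\paragraph{Step 2.} Suppose that \eqref{ind} fails at $X\in Z\cap\partial O_j$. Since $G_j(X)\le0$, we get $|G_j(X)|\le C\tau_n$. By Lemma~\ref{local}(i), $d=|X-R_j|<\rho$, so that $X\in O_{j-1}$ and $G_{j-1}(X)\le0$. Then \eqref{key} becomes
\begin{equation}\label{key3}
|G_j|\ge(\alpha_j'-C_0d)\,|G_{j-1}|+s|\nu_j| .
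\end{equation}
Thus $|G_{j-1}|+|\nu_j|\le C\tau_n$ at $X$. Proposition~\ref{quad} gives $|z_{j-1}|\le C\sqrt{\tau_n}$, and \eqref{key2} gives
\begin{equation}\label{close}
d\le C\sqrt{\tau_n},
\end{equation}
where $C$ does not depend on $C_1$. If $n=0$, this implies $|z_0(X)|\le\omega_0(X)$ for small $\tau$. Then \eqref{ind} holds at $X$, a contradiction.

\paragraph{Step 3.} Suppose now that $n\ge1$. By \eqref{transport} and \eqref{close}, we have at $X$
\[
\alpha_j|z_{j-1}|\ge|z_j|-C|\nu_j|,\qquad 0<\omega_{j-1}\le\theta_j(1+Cd)\,\omega_j .
\]
The induction hypothesis gives $|G_{j-1}|\ge\tau_{n-1}|z_{j-1}|-b_{n-1}\omega_{j-1}$. Inserting these bounds into \eqref{key3}, we obtain
\[
|G_j|\ge\frac{\alpha_j'-C_0d}{\alpha_j}\,\tau_{n-1}|z_j|-\theta_j\alpha_j'(1+Cd)\,b_{n-1}\omega_j+(s-C\tau_{n-1})|\nu_j| .
\]
We now use \eqref{close} and $\tau_n\le2\tau_{n-1}$. For $C_1$ large and $\tau$ small, the right-hand side is at least $\tau_n|z_j|-b_n\omega_j$. So \eqref{ind} holds at $X$, again a contradiction.
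\end{proof}

\subsection{Six points: proof of Theorem \ref{six}}

Here $E=\emptyset$. We recall from Proposition~\ref{return}(i) that
\begin{equation}\label{Gw}
G_0=w_0\,(1+O(z_0))\quad\text{on }\Sigma\text{ near }P_0 .
\end{equation}

\paragraph{Step 1.} We find a point of $Z\cap\Sigma$, within distance $r$ of $P_0$, at which $z_0\ne0$. First take $A=A^*$. The midpoint $Y$ of the edge $4$ is joined to $P_0$ by the rank-one segment
\[
\Big\{\mat{x}{\;-\eps(1-x)/4}{0}{0}:\ |x|\le1\Big\}\subset Z .
\]
The function $\det(\cdot-A_2)$ changes sign on this segment, at a point $S$ with $x(S)=O(2^{-N})$. Since $z_2=z-\eps x$, we have $z_2(S)=-\eps(1+3x(S))/4\ne0$.

The segment $[S,A_2]$ is a rank-one segment of $Z$. The function $\det(\cdot-A_3)$ is close to $-1$ at $S$. At $A_2$ it equals $\delta(1+\delta)(1+2\eps)$, where $\delta=1/(2^N-1)$. So $[S,A_2]$ meets $L_3$ at a point $X'\neq A_2$ with $|X'-P_2|=O(2^{-N})$. As $z_2(A_2)=0$, we have $z_2(X')\ne0$. By Proposition~\ref{return}(i), the point $X=\Psi_0\Psi_5\Psi_4\Psi_3(X')$ has the required properties.

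For $A$ close to $A^*$, we take for $Y$ the point of the edge $4$ at which $D_0$ changes sign. Each point of the construction is a sign change of an affine function on a segment, so the construction persists.

\paragraph{Step 2.} For large $l$, the point $\Psi^lX$ lies in $Z\cap B$. By \eqref{orbit} and \eqref{Gw}, there are $c,C>0$ such that
\[
M(t)\ge ct\Lambda^l-C\Lambda'^{\,l}\qquad\text{for all $t>0$ and all large }l .
\]
Taking $t=(2C/c)\lambda^{-2l}$ gives $M(t)\ge C\Lambda'^{\,l}$. Recall that $M$ is monotone and that $\lambda^{-2p(A)}=\Lambda'$. Together with Proposition~\ref{outer}, this shows that $M(t)/t^{p(A)}$ stays between two positive constants as $t\to0$. If $Z$ is semialgebraic, then $p(A)$ is rational.

\paragraph{Step 3.} We have $p(A^*)=\frac12+3N\log2/\log\lambda$. This number is irrational, because $\lambda$ is a rational number in $(1,2)$. Finally, $p$ is analytic on the ball $\Ac$ by Proposition~\ref{return}(iii). It is not constant, since we may vary $\theta_0$ and keep the hexagon fixed. Each set $\{p=a\}$ with $a\in\mathbb Q$ is therefore Lebesgue negligible.\qed

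\subsection{Seven points: proof of Theorem \ref{seven}}

We add a point that brings the hull close to the polygonal barrier of Proposition~\ref{outer} at every scale. Let $\tau$ be given by that proposition. We set
\[
\zeta=z_0/\omega_0,\qquad\chi=-G_0/z_0 ,
\]
and define the open sets
\[
W_k=\Big\{\omega_0>0,\quad\tfrac14\Lambda^{k-1}<\zeta<\Lambda^{k-1},\quad\tau\lambda^{-2k}<\chi<\tau\lambda^{-2k+1/3}\Big\}.
\]

\paragraph{Step 1.} Every point of $W_k$ satisfies \eqref{condE}. Indeed, the inequality of index $i$ reads $(\tau\lambda^{-2i}-\chi)\zeta\le\tau\Lambda'^{\,i}$. For $i\ge k$, its left-hand side is negative. For $i<k$, it follows from $\zeta<\Lambda^i$ and $\lambda^{-2}\Lambda=\Lambda'$.

Moreover $\Lambda\lambda^2<1$ by \eqref{short}. For large $k$, we thus have $\chi>\zeta\omega_0$ on $W_k\cap\{\omega_0\le1\}$, which means that $G_0+z_0^2<0$ there.

\paragraph{Step 2.} We construct an open set of configurations whose hulls meet $W_i\cap B$ for all large $i$. Take $A=A^*$ and $k$ large, and let $\tilde Q\in\Sigma$ be the point with coordinates
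\begin{equation}\label{centre}
z_0=\tfrac12\Lambda^{k-1},\qquad w_0=-\tau\lambda^{-2k+1/6}z_0 .
\end{equation}
Let $Q^\circ=(\tilde Q+A_1)/2$, which is an interior point of $\mathcal N$. The functions $z_0,w_0,D_0,\omega_0$ are affine on the rank-one segment $[A_1,\tilde Q]$ and vanish at $A_1$. Hence $\zeta$ and $\chi$ take the same values at $Q^\circ$ and at $\tilde Q$. By \eqref{Gw}, we get $Q^\circ\in W_k\cap\{\omega_0<1\}$. Also $\nu_1(Q^\circ)\ne0$, since otherwise \eqref{det1} and \eqref{det2} would give $z_0w_0=0$ at this point.

Let $(A,Q)$ be close to $(A^*,Q^\circ)$. By \eqref{det2}, $Q$ is rank-one connected to $Y=A_1-tC_1$, where
\[
t=-\frac{\det(Q-A_1)}{c_1\nu_1(Q)} .
\]
The number $t$ vanishes at $(A^*,Q^\circ)$, and its gradient in $Q$ does not. So the condition $t>0$ defines an open set of pairs $(A,Q)$ accumulating at $(A^*,Q^\circ)$. We take such a pair, very close to $(A^*,Q^\circ)$, and we let $E$ consist of $Q$ and of $q-7$ further points near $Q^\circ$. These configurations form a nonempty open set. By Step 1, they satisfy Assumption~\ref{H} and \eqref{condE}.

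Since $t>0$ is small, we have $Y\in[P_0,A_1]\subset Z$, hence $[Q,Y]\subset Z$. For $A^*$, the function $\det(\cdot-A_2)$ changes sign on $[Q^\circ,A_1]$, at the point $\Psi_1(\tilde Q)$. So $[Q,Y]$ meets $L_2$ close to this point. Applying $\Psi_2,\dots,\Psi_5,\Psi_0$, we obtain $X\in Z\cap\Sigma$ as close as we wish to $\Psi(\tilde Q)$.

By \eqref{orbit}, the coordinates of $X$ are given by \eqref{centre} with $k+1$ in place of $k$, up to factors that are arbitrarily close to $1$ when $k$ is large and $(A,Q)$ is close to $(A^*,Q^\circ)$. The constants in \eqref{orbit} and \eqref{Gw} are uniform on $\Ac$. We conclude that $\Psi^lX\in Z\cap W_{k+1+l}$ for all $l\ge0$.

\paragraph{Step 3.} On $W_i$ we have $(G_0+t|z_0|)/\omega_0=(t-\chi)\zeta$. Since $\lambda t_i=\tau\lambda^{-2i+2/3}$, Step 2 gives, for large $i$,
\begin{equation}\label{low}
M(\lambda t_i)\ge\frac{\lambda^{2/3}-\lambda^{1/3}}{4\Lambda}\,\tau\Lambda'^{\,i}.
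\end{equation}
In particular $M$ is positive. Proposition~\ref{outer} and \eqref{short} now yield
\[
\frac{M(\lambda t_i)}{M(t_i)}\ge\frac{\lambda^{2/3}-\lambda^{1/3}}{8\Lambda}>\Lambda'^{\,-1/2}.
\]
Suppose that $Z$ is definable in an o-minimal expansion of the real field. Then $M(\lambda t)/M(t)$ has a limit $L\in(\Lambda'^{\,-1/2},+\infty]$ as $t\to0$. As $t_i=\lambda^2t_{i+1}$, we get $M(t_{i+1})/M(t_i)\to L^{-2}<\Lambda'$, and therefore $M(t_i)=o(\Lambda'^{\,i})$. But $M(t_i)\ge M(\lambda t_{i+1})$, so this contradicts \eqref{low}.\qed

\begin{Remark}
All the points used in the lower bounds are obtained from $K\cup\{P_0\}$ by finitely many rank-one segments. Both proofs therefore apply, with a supremum in the definition of $M$, to the lamination hull of $K\cup\{P_0\}$ and to its closure. Our arguments do not decide the case of five points or of symmetric matrices. Nor do they apply to the quasiconvex hull, because Theorem~\ref{DPP} uses the local character of rank-one convexity.
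\end{Remark}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{local}}\label{app1}

In the first three steps, $P=P^0$, $K^0=\{P_0,\dots,P_5\}$ and $Z^0=(K^0)^\rc$. Then $Z^0\subset\{z=0\}$. On this hyperplane $w_j-\kappa_jD_j=w-h_j(x,y)$, where
\[
\begin{array}{c|l|l|c}
j&h_j&h_j-h_{j-1}&h_j-w\ \text{at}\ P_{j+2},P_{j+3},P_{j+4}\\\hline
0&2-2x-y-3xy&(x-1)(1+2y)&1,\ 6,\ 2\\
1&2-2x-2y+xy&y(4x-1)&1,\ 7,\ -3\\
2&2(1-y)(1-2x)&x(3y-2)&12,\ -8,\ -2\\
3&4(1+x)(1-y)&2(1-y)(1+4x)&12,\ 8,\ 2\\
4&2(1+x)(2+y)&6y(1+x)&8,\ 2,\ 6\\
5&3-3x+y-5xy&-(1+y)(1+7x)&1,\ 4,\ 12
\end{array}
\]
The function $h_j-w$ vanishes at $P_{j-1},P_j,P_{j+1}$. The third column shows that $h_j=h_{j-1}$ on $\partial O_j$.

\paragraph{Step 1.} The vertex $P_{j-1}$ lies outside $\overline O_j$, and so do the vertices with a negative entry in row $j$. For small $\eta_j$, we thus have $G_j<0$ at all vertices in $\overline O_j$ other than $P_j$ and $P_{j+1}$. The point $R^*$ belongs to $\overline O_j$ only for $j=0,4,5$. For $j=4,5$, rank-one convexity gives $G_j(R^*)\le\frac12(G_j(P_0)+G_j(P_1))<0$.

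\paragraph{Step 2.} Let $\varphi$ be a null Lagrangian which vanishes at $P_{j-1},P_j,P_{j+1}$ and is negative at the other vertices. Let $T_j$ be the triangle spanned by $P_{j-1},P_j,P_{j+1}$. For small $\bar\eta>0$, the rank-one convex function
\[
\varphi+\bar\eta|D_j|+\bar\eta\,\mathrm{dist}(\cdot,T_j)
\]
is nonpositive on $K^0$, hence on $Z^0$. Take $\eta_j<\bar\eta$. Then $\varphi+\eta_j|D_j|<0$ on $Z^0$ except on $T_j\cap\{D_j=0\}$, which is the union of the edges $j$ and $j+1$.

\paragraph{Step 3.} We prove that $G_j<0$ on $Z^0\cap\partial O_j\setminus\{R_j\}$. The edges $j$ and $j+1$ meet $\partial O_j$ only at $R_j$. For $j=0,3,4,5$, the claim therefore follows from Step 2 with $\varphi=w_j-\kappa_jD_j$.

For $j=1$, we have $h_1=h_0$, $|D_1|=\frac14|y|$ and $|D_0|=\frac34|y|$ on $\partial O_1\cap\{z=0\}$. So $G_1\le G_0$ there, by \eqref{eta}. The edges $0$ and $1$ meet $\partial O_1$ only at $R_1$, and the claim follows from Step 2 applied to $G_0$.

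For $j=2$, we first apply Theorem~\ref{DPP} with $O=\{x+y>0\}$ and $f=\det$. This function vanishes on $K^0\cap O=\{P_0,P_2\}$ and equals $-x^2$ on $\partial O\cap\{z=0\}$. Hence $Z^0$ has no point with $x>0$ and $y>0$. It follows that $x\le0$ on $Z^0\cap\partial O_2$. On this set, with $\tilde h=(1-y)(2+x)$,
\[
h_2-\tilde h=-5x(1-y)\ge0 .
\]
The function $\tilde h-w$ vanishes at $P_1,P_2,P_3$ and equals $2,2,3$ at $P_4,P_5,P_0$. We conclude by Step 2, applied to a null Lagrangian $\varphi$ equal to $w-\tilde h$ on $\{z=0\}$.

\paragraph{Step 4.} Let $P\to P^0$ and $\theta_j\to0$, and let the points of $E$ tend to $R^*\in Z^0$. Then $A_j\to P_j^0$, the functions $G_j$ converge locally uniformly to those of the flat hexagon, and $z_j\to z$. By upper semicontinuity, all limit points of $Z$ lie in $Z^0$, where $z=0$. Assertion (i) follows from Step 3 by compactness, and assertion (ii) follows from Step 1.\qed

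\subsection{Proof of Lemma \ref{transition}}

Let $X\in\partial O_j$ and $H=X-R_j$, so that $d=|H|$. The functions $\nu_j,z_{j-1},w_{j-1}$ vanish on the line of the edge $j$, which is transversal to $\partial O_j$. They are thus linear coordinates for $H$, uniformly for $P$ close to $P^0$. By \eqref{det2},
\[
D_j=\det H-(1-\sigma_j)c_j\nu_j,\qquad D_{j-1}=\det H+\sigma_jc_j\nu_j .
\]
The algebraic identity behind \eqref{det1}, applied to $H$ at the corner $j-1$, gives
\[
U_{j-1}V_{j-1}\det H=(u_{j-1}Hv_{j-1})\,\nu_j-z_{j-1}w_{j-1}.
\]
Hence $|\det H|\le Cd\,(|\nu_j|+|w_{j-1}|)$. Since $|w_{j-1}|\le|G_{j-1}|+C|D_{j-1}|$, we get for small $d$
\begin{equation}\label{wbound}
|w_{j-1}|\le2|G_{j-1}|+C|\nu_j|,\qquad|\det H|\le Cd\,\big(|G_{j-1}|+|\nu_j|\big).
\end{equation}
The first inequality proves \eqref{key2}.

Next, \eqref{transport} gives
\[
(w_j-\kappa_jD_j)-\alpha_j'(w_{j-1}-\kappa_{j-1}D_{j-1})=\beta_j\nu_j+(\alpha_j'\kappa_{j-1}-\kappa_j)\det H ,
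\]
where $\beta_j$ is a constant depending continuously on $P$. Take $P=P^0$ and $X\in\partial O_j\cap\{z=0\}$. Then $\det H=0$, the left-hand side equals $h_{j-1}-h_j=0$, and $\nu_j$ does not vanish identically. So $\beta_j=0$ for the flat hexagon. We also have
\[
\eta_j|D_j|-\alpha_j'\eta_{j-1}|D_{j-1}|\le-\big(\alpha_j'\eta_{j-1}\sigma_j-\eta_j(1-\sigma_j)\big)|c_j\nu_j|+C|\det H| .
\]
We add these two relations. By \eqref{eta}, there is $s>0$ such that, for $P$ close to $P^0$,
\[
G_j-\alpha_j'G_{j-1}\le-2s|\nu_j|+C|\det H| .
\]
Together with \eqref{wbound}, this proves \eqref{key} when $\rho_0$ is small enough.\qed

\end{document}
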